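\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\Sd}{\mathscr{S}_d}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
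\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\Supp}{Supp}

\title[Full large deviations for the elephant random walk]{Full Large Deviations and the Critical Memory Parameter for the Multidimensional Elephant Random Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the empirical measures of the elephant random walk on $\ZZ^d$ satisfy a full large deviation principle in a compactification of Mukherjee--Varadhan type, for every $d\geq1$ and every memory parameter $p\in(0,1)$. The rate function is the value of an explicit control problem over time-dependent reversible flows. This strengthens the weak principle of Fatras, whose rate function was known for $d\geq2$ only as a limit. We then use the formula to show that, for $d\geq 2$, the rate function detects the diffusive-to-superdiffusive parameter $p_d=(2d+1)/(4d)$. If a measure has its simple random walk rate at $p_d$, then it has that rate for every $p$, and no other parameter has this property.
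\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of Donsker and Varadhan \cite{DV} gives a large deviation principle (LDP) for the empirical measures of the simple random walk on $\ZZ^d$. Since mass can escape to infinity, this principle is weak: its upper bound is restricted to compact sets. Mukherjee and Varadhan \cite{MV} removed the corresponding restriction for Brownian motion by compactifying the space of measures. Bates and Chatterjee \cite{BC} developed a lattice version of their space, and full LDPs of this kind were proved for Markovian random walks by Erhard and Poisat \cite{EP} and by Erhard, Franco and Santana \cite{EFS}. See also \cite{F1} for the two-point compactification of $\ZZ$.

The elephant random walk of Sch\"utz and Trimper \cite{ST} chooses each step by consulting a uniformly chosen earlier step. Its multidimensional version (MERW) was studied by Bercu and Laulin \cite{BL}. The step frequencies form an urn process, whose large deviations are covered by \cite{Fr,BW}. More generally, Budhiraja, Waterbury and Zoubouloglou \cite{BWZ} expressed the rate function of a self-interacting chain on a finite set through a control problem over time-dependent stationary flows; see \cite{BCo} for jump processes. These results do not apply to the positions of the MERW, which range over an infinite set.

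The closest work to ours is that of Fatras \cite{F}. By a subadditive argument, \cite[Theorem~1.1]{F} establishes a weak LDP for the empirical measures of the positions of the MERW. The same article shows that the rate function is that of the simple random walk when $d=1$. For $d\geq2$ it shows that the two differ unless $p=1/(2d)$, and that convexity holds exactly when $p\leq1/(2d)$. It gives neither an upper bound for non-compact sets nor, when $d\geq2$, an explicit expression for the rate function.

We obtain both. Our proof counts trajectories directly and does not rely on the weak LDP, which becomes a corollary. The formula then shows that the convexity threshold is not the only distinguished parameter: for $d\geq2$, the classical critical point of the MERW can also be read from the rate functions.

\medskip
\noindent We write $\NN_0=\{0,1,\dots\}$, $\cP(E)$ for the probability measures on a countable set $E$, and $D(\cdot\|\cdot)$ for relative entropy, with $0\log0=0$. The Euclidean norm is $|\cdot|$, and $\langle U,m\rangle=\sum_xU(x)m(x)$.

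\subsection{The multidimensional elephant random walk}

Fix $d\geq1$ and $p\in(0,1)$. Let $\Sd=\{\pm e_1,\dots,\pm e_d\}$, with uniform distribution $\nu$. As in \cite{F}, we set $S_1=0$ and $S_{k+1}=S_k+X_k$. The first step has law $\nu$. Each later step copies a uniformly chosen earlier one with probability $p$, and is otherwise uniform among the other $2d-1$ directions. Thus, under the law $\PP_{d,p}$ of the walk, the conditional distribution of $X_k$ given the past is $Q_p(\cdot\mid\rho_k)$, where $\rho_k$ is the empirical distribution of $X_1,\dots,X_{k-1}$, $\rho_1=\nu$, and
\begin{equation}\label{eq:Q}
Q_p(s\mid r)=a\,r(s)+\frac{1-a}{2d},\qquad a=\frac{2dp-1}{2d-1}<1.
\end{equation}
Note that $Q_p\geq p_*:=\min\{p,(1-p)/(2d-1)\}>0$.

The value $a=0$, that is $p=1/(2d)$, gives the simple random walk, and we mark it by the subscript ``sym''. The value $a=1/2$, that is
\[
p=p_d:=\frac{2d+1}{4d},
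\]
separates the diffusive and superdiffusive regimes \cite{BL}. We study $\ell_n=\frac1n\sum_{k=1}^n\delta_{S_k}$. The rate function of \cite{F} is
\begin{equation}\label{eq:Idp}
I_{d,p}(\mu)=-\inf_{O}\limsup_{n\to\infty}\frac1n\log\PP_{d,p}(\ell_n\in O),\qquad \mu\in\cP(\ZZ^d),
\end{equation}
where $O$ runs over the weak neighbourhoods of $\mu$. For $p=1/(2d)$ this is the Donsker--Varadhan function $I_{d,\mathrm{DV}}$.

\subsection{Main results}

Let $\GG=\NN_0\times\ZZ^d$, a union of copies of $\ZZ^d$ at infinite distance from each other, and put $(j,y)+z=(j,y+z)$. Let $\cM$ be the set of sub-probability measures $\xi$ on $\GG$, and write $\xi_j=\xi(j,\cdot)$. We identify $\ZZ^d$ with the copy $j=0$, so that $\cP(\ZZ^d)\subseteq\cM$. Consider the countably many functionals
\begin{equation}\label{eq:test}
\xi\mapsto\xi_0(z),\qquad \xi\mapsto\Lambda_{z_1,\dots,z_k}(\xi)=\sum_{x\in\GG}\xi(x)\xi(x+z_1)\cdots\xi(x+z_k),
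\end{equation}
where $k\geq1$ and $z,z_1,\dots,z_k\in\ZZ^d$. Let $\cX$ be the quotient of $\cM$ in which measures with the same values of \eqref{eq:test} are identified, with the metrisable topology that these functionals generate. This is a pointed version of the spaces of \cite{MV,BC}, and it is compact by Lemma~\ref{lem:split}. The component $\xi_0$ is the mass that stays near the origin, the other components are distant clusters, and the missing mass is spread thinly. To carry the missing mass we add one site: $\overline\GG=\GG\cup\{\infty\}$, with $\infty+s=\infty$.

\begin{definition}[Flows and schedules]
A \emph{flow} is a measure $q\in\cP(\overline\GG\times\Sd)$. Its site and step marginals are denoted by $m_q$ and $v_q$. It is \emph{stationary} if $\sum_sq(x-s,s)=m_q(x)$ for all $x$. It is \emph{reversible} if $q(x,s)=q(x+s,-s)$ for all $x,s$, which implies stationarity.

A \emph{schedule} of $\xi\in\cM$ is a measurable family $\bq=(q_t)_{t\in[0,1]}$ of stationary flows, defined for almost every $t$, whose marginals $m_t$ and $v_t$ satisfy $\int_0^1m_t(x)\dd t=\xi(x)$ for all $x\in\GG$. It is reversible if the flows $q_t$ are. Its \emph{cost} is
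\begin{equation}\label{eq:cost}
\cC_p(\bq)=\int_0^1\sum_{x\in\overline\GG}\sum_{s\in\Sd}q_t(x,s)\log\frac{q_t(x,s)}{m_t(x)\,Q_p(s\mid r_t)}\dd t,\qquad r_t=\frac1t\int_0^tv_\tau\dd\tau .
\end{equation}
\end{definition}

\begin{theorem}[Full LDP with explicit rate function]\label{thm:ldp}
Let $d\geq1$ and $p\in(0,1)$, and set
\begin{equation}\label{eq:rate}
\cI_p(\xi)=\inf\{\cC_p(\bq):\bq\text{ is a reversible schedule of }\xi\},\qquad\inf\emptyset=+\infty.
\end{equation}
Then $\cI_p$ has compact level sets in $\cX$, and the infimum is attained whenever it is finite. For every open $O\subseteq\cX$ and every closed $F\subseteq\cX$,
\[
\liminf_{n\to\infty}\frac1n\log\PP_{d,p}(\ell_n\in O)\geq-\inf_O\cI_p,\qquad
\limsup_{n\to\infty}\frac1n\log\PP_{d,p}(\ell_n\in F)\leq-\inf_F\cI_p.
\]
\end{theorem}

Some enlargement of the state space is necessary, because no full LDP holds on $\cP(\ZZ^d)$ with the weak topology \cite[Proposition~1.2]{F}. For $p=1/(2d)$, the theorem is a variant of the results of \cite{EP,EFS}.

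\begin{corollary}[Consequences in the usual topologies]\label{cor:contr}
Let $d\geq1$ and $p\in(0,1)$.
\begin{enumerate}
\item The sequence $(\ell_n)$ satisfies a weak LDP on $\cP(\ZZ^d)$ with rate function $I_{d,p}$, and $I_{d,p}(\mu)=\cI_p(\mu)$ for all $\mu\in\cP(\ZZ^d)$.
\item It satisfies a full LDP on the sub-probability measures on $\ZZ^d$ with the vague topology, with rate function $\mu\mapsto\cI_p(\mu)$.
\item The observables $\ell_n(0)$, $\max_x\ell_n(x)$ and $\sum_x\ell_n(x)^2$ satisfy full LDPs, whose rate functions are the contractions of $\cI_p$ through $\xi_0(0)$, $\|\xi\|_\infty$ and $\|\xi\|_2^2$.
\end{enumerate}
\end{corollary}

\noindent Theorem~\ref{thm:ldp} and Corollary~\ref{cor:contr} are proved in Section~\ref{sec:ldp}.

\medskip
We next ask which measures feel the memory. Costs lie in $[0,\log(1/p_*)]$, so the domain $\mathscr D=\{\cI_p<\infty\}$ does not depend on $p$. For $\xi\in\mathscr D$, there is a unique reversible flow $q^\xi$ that minimises $D(q\|m_q\otimes\nu)$ subject to $m_q=\xi$ on $\GG$, and the minimum is $\cI_\sym(\xi)$ (Lemma~\ref{lem:sym}). Write $m^\xi$ for its site marginal and
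\[
c_i^\xi(x)=q^\xi(x,e_i)+q^\xi(x,-e_i).
\]
We call $\xi$ \emph{isotropic} if $\sum_xc^\xi_i(x)=1/d$ for all $i$, and \emph{locally isotropic} if $c^\xi_i(x)=m^\xi(x)/d$ for all $i$ and all $x\in\overline\GG$. Neither notion involves $p$.

\begin{proposition}[Sign of the memory effect]\label{prop:sign}
If $d=1$, then $\cI_p=\cI_\sym$ on all of $\cX$. If $d\geq2$ and $\xi\in\mathscr D$, then:
\begin{enumerate}
\item for $p<1/(2d)$, we have $\cI_p(\xi)\geq\cI_\sym(\xi)$, with equality if and only if $\xi$ is isotropic;
\item for $p>1/(2d)$, we have $\cI_p(\xi)\leq\cI_\sym(\xi)$, with strict inequality if $\xi$ is not isotropic.
\end{enumerate}
\end{proposition}

In the second case, isotropy does not guarantee equality. The walk may gain by favouring one axis at first and compensating later. The next theorem says that if such a gain is possible for some $p$, then it is possible at $p_d$.

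\begin{theorem}[The rate function detects $p_d$]\label{thm:crit}
Let $d\geq2$. For $\xi\in\mathscr D$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\cI_{p_d}(\xi)=\cI_\sym(\xi)$;
\item[(ii)] $\cI_p(\xi)=\cI_\sym(\xi)$ for every $p\in(0,1)$;
\item[(iii)] $\xi$ is locally isotropic.
\end{enumerate}
No other parameter can replace $p_d$ in \textup{(i)}: for every $p\neq p_d$ there is a finitely supported $\mu\in\cP(\ZZ^d)$ with
\begin{equation}\label{eq:unique}
I_{d,p_d}(\mu)<I_{d,p}(\mu)=I_{d,\mathrm{DV}}(\mu).
\end{equation}
\end{theorem}

Taking $p>p_d$ in \eqref{eq:unique} shows that the rate of a fixed measure need not be monotone in the memory parameter. Proposition~\ref{prop:sign} is proved in Section~\ref{sec:sign} and Theorem~\ref{thm:crit} in Section~\ref{sec:crit}.

\medskip
\noindent\textbf{Organisation of the paper.}
Section~\ref{sec:prelim} gathers facts on $\cX$, on entropy and on path probabilities. Section~\ref{sec:ldp} proves the full LDP. Section~\ref{sec:prop} studies the rate function and gives an application to pinning. The measures in \eqref{eq:unique} require a separate construction, which is deferred to Section~\ref{sec:cube}.

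\section{Notation and preliminaries}\label{sec:prelim}

\subsection{The compactified space of measures}

The two lemmas of this subsection adapt the concentration-compactness results of \cite{MV,BC} to our pointed space. We include their short proofs.

\begin{lemma}[Points of $\cX$]\label{lem:points}
If $\xi,\xi'\in\cM$ define the same point of $\cX$, then $\xi_0=\xi_0'$, and their non-zero components of index $j\geq1$ agree up to relabelling and translations. In particular, $\cI_p$ is well defined on $\cX$.
\end{lemma}

\begin{proof}
Consider the finite measure $\Pi_\xi=\sum_{x\in\GG}\xi(x)^2\delta_{\xi(x+\cdot)}$ on the compact space $[0,1]^{\ZZ^d}$. Its moments are the numbers $\Lambda_{0,z_1,\dots,z_k}(\xi)$, $k\geq0$. By the Stone--Weierstrass theorem, $\Pi_\xi=\Pi_{\xi'}$. A summable $\omega$ with $\omega(0)>0$ has no non-zero period, so
\[
\Pi_\xi(\{\omega\})=\omega(0)^2\,\#\{j\geq0:\xi_j\text{ is a translate of }\omega\}.
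\]
Together with $\xi_0=\xi'_0$, this gives the first claim. For the second, a reversible schedule of $\xi$ lives on $\Supp(\xi)\cup\{\infty\}$ for almost every $t$. Relabelling and translating copies turns it into a reversible schedule of $\xi'$ with the same cost.
\end{proof}

We say that a sequence $(\xi^n)$ in $\cM$ \emph{splits into} $\xi\in\cM$ if there are centres $y_j^n\in\GG$, $j\in\NN_0$, such that $y_0^n=(0,0)$, the distance between $y_j^n$ and $y_k^n$ tends to infinity for $j\neq k$, and
\begin{gather}
\lim_n\xi^n(y_j^n+z)=\xi_j(z)\qquad\text{for all }j\in\NN_0,\ z\in\ZZ^d,\label{eq:split1}\\
\lim_{R\to\infty}\limsup_n\sup_{x\notin B_R^n}\xi^n(x)=0,\qquad B_R^n=\{y_j^n+z:j\leq R,\ |z|\leq R\}.\label{eq:split2}
\end{gather}

\begin{lemma}[Compactness]\label{lem:split}
If $(\xi^n)$ splits into $\xi$, then $\xi^n\to\xi$ in $\cX$. Every sequence in $\cM$ has a subsequence that splits. Hence $\cX$ is compact.
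\end{lemma}

\begin{proof}
Assume that $(\xi^n)$ splits into $\xi$. Then $\xi_0^n\to\xi_0$ pointwise. In $\Lambda_{z_1,\dots,z_k}(\xi^n)$, the terms with $x\notin B_R^n$ contribute at most $\sup_{x\notin B_R^n}\xi^n(x)$, because $\sum_x\xi^n(x+z_1)\leq1$. The other terms converge to the corresponding partial sum of $\Lambda_{z_1,\dots,z_k}(\xi)$. Letting $R\to\infty$ proves convergence.

Now let $(\xi^n)$ be arbitrary. Put $x_0^n=(0,0)$, and let $x_k^n$ maximise $\xi^n$ outside $\{x_0^n,\dots,x_{k-1}^n\}$. Then $\xi^n\leq1/k$ outside that set. By diagonal extraction, we may assume that $\xi^n(x_k^n+z)$ converges for all $k,z$. We may also assume that, for all $k,l$, either the distance between $x_k^n$ and $x_l^n$ diverges, or $x_l^n=x_k^n+z_{kl}$ for a fixed $z_{kl}$ and all large $n$. The second alternative is an equivalence relation on indices. As centres, take the points $x_k^n$ for which $k$ is the least index of its class. If there are finitely many classes, put the remaining centres in distinct unused copies of $\ZZ^d$; the limits \eqref{eq:split1} around these are zero.

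For every $k$ there is $R$ such that $x_0^n,\dots,x_{k-1}^n\in B_R^n$ for all large $n$, which gives \eqref{eq:split2}. The limits \eqref{eq:split1} define an element of $\cM$ by Fatou's lemma.
\end{proof}

The functionals \eqref{eq:test} are Lipschitz for the $\ell^1$ norm on $\cM$, so $\ell^1$ convergence implies convergence in $\cX$. On $\cP(\ZZ^d)$, pointwise, weak and $\ell^1$ convergence coincide. Therefore $\cX$ induces the weak topology on $\cP(\ZZ^d)$.

\subsection{Entropy of a flow}

For $c\in[0,\infty)^{\Sd}$, let $\mathsf e(c)=\sum_sc(s)\log(\|c\|_1/c(s))$. This function is continuous, concave and positively homogeneous, hence superadditive, and $0\leq\mathsf e(c)\leq\|c\|_1\log(2d)$. For a flow $q$, set
\[
\Ent(q)=\sum_{x\in\overline\GG}\mathsf e\big(q(x,\cdot)\big),\qquad\check q(x,s)=q(x+s,-s).
\]
For $K\subseteq\GG$, let $q^K$ be the image of $q$ under the map that sends every site outside $K$ to $\infty$ and keeps the step.

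\begin{lemma}[Properties of the entropy]\label{lem:ent}
The map $\Ent$ is concave and $\ell^1$-continuous, takes values in $[0,\log(2d)]$, and satisfies $\Ent(q^K)\geq\Ent(q)$. If $q$ is stationary, then $\check q$ is stationary, $m_{\check q}=m_q$ and $\Ent(\check q)=\Ent(q)$.
\end{lemma}

\begin{proof}
The first sentence follows from the properties of $\mathsf e$. For continuity, note that the sites outside a finite set contribute at most $\log(2d)$ times their mass.

Let $q$ be stationary and $m=m_q$. That $m_{\check q}=m$ and that $\check q$ is stationary follow from the definitions. A change of variables gives
\[
\Ent(\check q)=\sum_{x,s}q(x,s)\log\frac{m(x+s)}{q(x,s)}.
\]
This series and the one defining $\Ent(q)$ have non-negative terms and finite sums. Hence $\log m(x+s)-\log m(x)$ is $q$-summable, with sum $\Ent(\check q)-\Ent(q)$. The function $f_k=\max\{\log m,-k\}$ is bounded, so stationarity gives $\sum q(x,s)(f_k(x+s)-f_k(x))=0$. Truncation does not increase absolute differences, and dominated convergence concludes the proof.
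\end{proof}

\subsection{Path probabilities}

Let $\Omega_n$ be the set of nearest-neighbour words $w=(w_1,\dots,w_{n+1})$ in $\ZZ^d$ with $w_1=0$. Put
\[
\Delta_k(w)=w_{k+1}-w_k,\qquad\ell(w)=\frac1n\sum_{k=1}^n\delta_{w_k},\qquad v_t^w=\delta_{\Delta_{\lceil nt\rceil}(w)}.
\]
We write $\PP_{d,p}(w)$ for the probability that $(S_1,\dots,S_{n+1})=w$, and similarly for sets of words. Let $\mathcal V$ be the set of measurable maps $v:[0,1]\to\cP(\Sd)$, with the weak topology of $L^2$. Convergence in $\mathcal V$ is equivalent to uniform convergence of primitives. With $r_t$ as in \eqref{eq:cost}, define
\[
\cW_p(v)=\int_0^1\sum_sv_t(s)\log Q_p(s\mid r_t)\dd t,
\]
so that
\begin{equation}\label{eq:cost2}
\cC_p(\bq)=-\int_0^1\Ent(q_t)\dd t-\cW_p(v).
\end{equation}
The following lemma is a qualitative form of the exponential tilting of \cite[Lemmas~3.13 and~3.15]{F}.

\begin{lemma}[Weight of a word]\label{lem:weight}
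The map $\cW_p$ is continuous on $\mathcal V$. If $w^n\in\Omega_n$ and $v^{w^n}\to v$ in $\mathcal V$ along a sequence $n\to\infty$, then $\frac1n\log\PP_{d,p}(w^n)\to\cW_p(v)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Q},
\[
\frac1n\log\PP_{d,p}(w^n)=\int_0^1\sum_sv_t^{w^n}(s)\log Q_p\big(s\mid\rho_{\lceil nt\rceil}(w^n)\big)\dd t.
\]
For each $t>0$ we have $\rho_{\lceil nt\rceil}(w^n)\to r_t$. As $p_*\leq Q_p\leq1$, the logarithms converge strongly in $L^2$. The other factor converges weakly, so the integral converges to $\cW_p(v)$. The same argument proves continuity.
\end{proof}

\section{The full large deviation principle}\label{sec:ldp}

We first show that any schedule can be made reversible at no extra cost. This matters for the lower bound. A reversible flow has no drift, even at the site $\infty$, so the walk that follows it stays within distance $o(n)$ of the origin and can move between clusters at negligible cost. We then prove the two bounds and deduce Theorem~\ref{thm:ldp}.

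\subsection{Reduction to reversible schedules}

\begin{lemma}[Symmetrisation]\label{lem:rev}
If $\bq$ is a schedule of $\xi$, then $\widehat q_t=(q_t+\check q_t)/2$ defines a reversible schedule of $\xi$, and $\cC_p(\widehat\bq)\leq\cC_p(\bq)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ent}, the flows $q_t$, $\check q_t$ and $\widehat q_t$ share the site marginal $m_t$, and $\Ent(\check q_t)=\Ent(q_t)$. The step marginal of $\check q_t$ is $s\mapsto v_t(-s)$, and this reflection preserves $\cW_p$. Thus $\cC_p(\check\bq)=\cC_p(\bq)$ by \eqref{eq:cost2}. The integrand in \eqref{eq:cost} is $D(q_t\|m_t\otimes Q_p(\cdot\mid r_t))$. When $(m_t)$ is held fixed, both arguments are affine in $\bq$. The claim follows from the joint convexity of relative entropy.
\end{proof}

\subsection{The upper bound}

\begin{proposition}[Extraction of a schedule]\label{prop:upper}
Let $A_n\subseteq\Omega_n$ be non-empty, for $n$ in an infinite set of integers. There are words $w^n\in A_n$, a measure $\xi\in\cM$ and a reversible schedule $\bq$ of $\xi$ such that, along a subsequence,
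\[
\ell(w^n)\to\xi\ \text{ in }\cX,\qquad\limsup_n\frac1n\log\PP_{d,p}(A_n)\leq-\cC_p(\bq).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the method of types.} Partition $\{1,\dots,n\}$ into at most $\lceil n^{1/4}\rceil$ intervals, called blocks, each of length at most $\lceil n^{3/4}\rceil$. For $w\in\Omega_n$, the set $K(w)=\{x:\ell(w)(x)\geq n^{-1/4}\}$ has at most $n^{1/4}$ points. Give time $k$ the label $w_k$ if $w_k\in K(w)$, and the label $\infty$ otherwise. Let $N_b(x,s)$ count the times in block $b$ with label $x$ and step $s$. The \emph{type} of $w$ is the pair $(K(w),N)$. There are $\exp(O(n^{1/2}\log n))$ types.

Given its type, a word can be reconstructed letter by letter from the ordered lists of steps taken in each block from each label. The list for $(b,x)$ has prescribed counts $N_b(x,\cdot)$, and the corresponding multinomial coefficient is at most $\exp\mathsf e(N_b(x,\cdot))$. So at most $e^{nE(w)}$ words have the type of $w$, where
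\[
E(w)=\frac1n\sum_{b,x}\mathsf e\big(N_b(x,\cdot)\big).
\]
Choose $w^n\in A_n$ maximising $e^{nE(w)}\PP_{d,p}(w)$. Summing over types gives
\begin{equation}\label{eq:types}
\frac1n\log\PP_{d,p}(A_n)\leq E(w^n)+\frac1n\log\PP_{d,p}(w^n)+o(1).
\end{equation}

\emph{Step 2: the limiting schedule.} By Lemma~\ref{lem:split}, we may assume that $\ell(w^n)$ splits into some $\xi$, with centres $y_j^n$. For $x=(j,z)\in\GG$, put $x^n=y_j^n+z$ and
\[
g_t^n(x,s)=\mathbf 1\big\{w^n_{\lceil nt\rceil}=x^n,\ \Delta_{\lceil nt\rceil}(w^n)=s\big\}.
\]
After a diagonal extraction, $v^{w^n}\to v$ in $\mathcal V$, and each function $t\mapsto g^n_t(x,s)$ converges weakly in $L^2$ to a function $t\mapsto q_t(x,s)$. Distinct sites $x$ give distinct $x^n$ for large $n$. Hence
\[
q_t(\infty,s):=v_t(s)-\sum_{x\in\GG}q_t(x,s)\geq0
\]
almost everywhere, and $q_t$ is a flow with step marginal $v_t$. For $x\in\GG$ and $0<t\leq1-1/n$, we have $\sum_sg_t^n(x-s,s)=\sum_sg^n_{t+1/n}(x,s)$. Passing to weak limits shows that $q_t$ is stationary for almost every $t$; the condition at $\infty$ is automatic. By \eqref{eq:split1}, $\int_0^1m_t(x)\dd t=\xi(x)$. Thus $\bq$ is a schedule of $\xi$.

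\emph{Step 3: the entropy.} Fix a finite $K\subseteq\Supp(\xi)$. For large $n$, the sites $x^n$, $x\in K$, are distinct and belong to $K(w^n)$. Restrict $g_t^n$ to $K\times\Sd$, and complete it at $\infty$ to a flow with step marginal $v_t^{w^n}$. Average these flows over each rescaled block, and call the result $\bar g_t^n$. The rescaled blocks have vanishing lengths, so $\bar g^n$ converges weakly to $(q_t^K)_t$. Superadditivity and homogeneity of $\mathsf e$ give $E(w^n)\leq\int_0^1\Ent(\bar g_t^n)\dd t$. This integral functional is concave and strongly continuous on a closed convex subset of $L^2$, hence weakly upper semicontinuous. Therefore
\[
\limsup_nE(w^n)\leq\int_0^1\Ent(q_t^K)\dd t.
\]
As $K\uparrow\Supp(\xi)$, we have $q_t^K\to q_t$ in $\ell^1$ for almost every $t$. By Lemma~\ref{lem:ent}, the right-hand side tends to $\int_0^1\Ent(q_t)\dd t$. Now \eqref{eq:types}, Lemma~\ref{lem:weight} and \eqref{eq:cost2} give the required inequality, and Lemma~\ref{lem:rev} allows us to replace $\bq$ by a reversible schedule.
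\end{proof}

\subsection{The lower bound}

As in \cite{BWZ}, we realise a schedule by running a succession of ergodic Markov chains.

\begin{proposition}[Realisation of a schedule]\label{prop:lower}
Let $\bq$ be a reversible schedule of $\xi$, and let $O\subseteq\cX$ be an open set containing $\xi$. Then
\[
\liminf_{n\to\infty}\frac1n\log\PP_{d,p}(\ell_n\in O)\geq-\cC_p(\bq).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: finite support.} For finite $K\subseteq\GG$, keep the mass $q_t(x,s)$ in place if both $x$ and $x+s$ lie in $K$, and move it to $(\infty,s)$ otherwise. The resulting flow is reversible and converges to $q_t$ in $\ell^1$ as $K\uparrow\GG$. Next, average in time over the dyadic intervals of length $2^{-k}$. This preserves reversibility, and the averages converge almost everywhere as $k\to\infty$. In both approximations, the costs converge by Lemmas~\ref{lem:ent} and~\ref{lem:weight}, and the measures $\int_0^1m_t\dd t$ converge in $\ell^1$. Since $O$ is open, we may assume that $t\mapsto q_t$ is a step function whose values have finite support.

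\emph{Step 2: elementary flows.} Call a reversible flow \emph{elementary} if it is carried by $\{\infty\}\times\Sd$, or if it is the stationary flow of an irreducible nearest-neighbour Markov chain on a finite subset of one copy of $\ZZ^d$. Splitting a finitely supported reversible flow along the connected components of its edges writes it as a finite convex combination $q=\sum_c\theta_cq^c$ of elementary flows with disjoint sets of sites. In particular, $\Ent(q)=\sum_c\theta_c\Ent(q^c)$.

Cut each interval of constancy of $\bq$ into $k$ equal pieces. On each piece, run the flows $q^c$ in turn, for fractions $\theta_c$ of its length. This changes neither $\xi$ nor $\int_0^1\Ent(q_t)\dd t$, and the new step marginals converge to $v$ in $\mathcal V$ as $k\to\infty$. By Lemma~\ref{lem:weight}, we may thus assume that there are times $0=t_0<\dots<t_M=1$ such that $q_t$ equals an elementary flow $q^l$ on $(t_{l-1},t_l]$.

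\emph{Step 3: a random word.} Map $(j,z)\in\GG$ to $y_j^n+z\in\ZZ^d$, where $y_j^n=j\lfloor\sqrt n\rfloor e_1$. Define a law $\QQ_n$ on $\Omega_n$ by prescribing the steps of index $\lfloor nt_{l-1}\rfloor<k\leq\lfloor nt_l\rfloor$, which form phase $l$.
\begin{itemize}
\item If $q^l$ lives at $\infty$, take independent steps with the symmetric law $q^l(\infty,\cdot)$.
\item Otherwise, follow a shortest path, chosen by a fixed rule, to the image of a fixed site of $\Supp(m_{q^l})$. Then run the image of the chain with transition probabilities $q^l(x,s)/m_{q^l}(x)$. Stop when the phase ends.
\end{itemize}
Since the independent steps are centred, induction on $l$ shows that the positions at the ends of the phases and the lengths of the connecting paths are $O(\sqrt n)$ in probability. In a phase at $\infty$, the expected sum of the squared local times is at most $2n\sum_{k\leq n}\pi_k$, where $\pi_k$ is the probability of return at time $k$. The sum of the coordinates is then a simple random walk on $\ZZ$, so $\pi_k\to0$. The largest local time of such a phase is therefore $o(n)$ in probability.

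Apply the ergodic theorem for finite irreducible chains, or the law of large numbers, in each phase. In $\QQ_n$-probability, we obtain
\[
\Big\|\ell(w)-\sum_j\xi_j(\cdot-y_j^n)\Big\|_\infty\to0,\qquad v^w\to v,\qquad-\frac1n\log\QQ_n(w)\to\int_0^1\Ent(q_t)\dd t.
\]
Hence there are sets $A_n\subseteq\Omega_n$, with $\QQ_n(A_n)\to1$, on which these convergences are uniform. By the first, $\ell(w^n)$ splits into $\xi$ for every choice of $w^n\in A_n$, so $\ell(A_n)\subseteq O$ for large $n$. By the second and Lemma~\ref{lem:weight}, $\PP_{d,p}(w)=\exp(n\cW_p(v)+o(n))$ uniformly on $A_n$. By the third, $\#A_n\geq\exp(n\int_0^1\Ent(q_t)\dd t-o(n))$. The claim follows from \eqref{eq:cost2}.
\end{proof}

\subsection{Proof of the LDP and contraction}

\begin{proof}[Proof of Theorem~\ref{thm:ldp}]
The lower bound follows from Proposition~\ref{prop:lower}. Let $F$ be closed, and assume that the upper limit is not $-\infty$. Apply Proposition~\ref{prop:upper} to $A_n=\{w:\ell(w)\in F\}$, along a subsequence realising the upper limit. The resulting $\xi$ belongs to $F$, which proves the upper bound.

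Now let $\xi^k\to\xi$ in $\cX$, with $\cI_p(\xi^k)\leq c<\infty$. Let $O_k$ be the open ball of radius $1/k$ about $\xi^k$, for a compatible metric. By the lower bound, there are $n_1<n_2<\cdots$ with
\[
\frac1{n_k}\log\PP_{d,p}(\ell_{n_k}\in O_k)\geq-c-\frac1k.
\]
Proposition~\ref{prop:upper}, applied to these events, produces a reversible schedule of a representative of $\xi$ with cost at most $c$. Thus the level sets are closed, hence compact. Taking $\xi^k=\xi$ and $c=\cI_p(\xi)$, and using Lemma~\ref{lem:points}, shows that the infimum is attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:contr}]
(1) Recall that $\cX$ induces the weak topology on $\cP(\ZZ^d)$. Weakly open sets are therefore traces of open subsets of $\cX$, and weakly compact sets are closed in $\cX$. This gives a weak LDP with rate function $\cI_p$. In \eqref{eq:Idp} we may use the traces of small balls of $\cX$. The two bounds of Theorem~\ref{thm:ldp} and lower semicontinuity then give $I_{d,p}(\mu)=\cI_p(\mu)$.

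(2) The map $\xi\mapsto\xi_0$ is continuous for the vague topology. The contraction principle \cite[Theorem~4.2.1]{DZ} gives a full LDP with rate $\inf\{\cI_p(\xi):\xi_0=\mu\}$. Let $K$ be the copy $j=0$. If $\bq$ is a reversible schedule of such a $\xi$, then $(q_t^K)$ is a reversible schedule of $\mu$. It has the same step marginals and, by Lemma~\ref{lem:ent}, no smaller entropy. So the infimum equals $\cI_p(\mu)$.

(3) The maps $\xi_0(0)$ and $\|\xi\|_{k+1}^{k+1}$, $k\geq1$, are among the functionals \eqref{eq:test}. Since $\|\xi\|_\infty\leq\|\xi\|_{k+1}\leq\|\xi\|_\infty^{k/(k+1)}$, the map $\|\xi\|_\infty$ is a uniform limit of continuous maps. The contraction principle applies to all three observables.
\end{proof}

\section{Properties of the rate function}\label{sec:prop}

\subsection{Decomposition of the cost}

The step marginal of a reversible flow $q$ is symmetric, so it is determined by the \emph{axis law} $\alpha_q=(2v_q(e_i))_{i=1}^d$, a probability vector. Let $u=(1/d,\dots,1/d)$, and let
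\[
\MI(q)=D(q\|m_q\otimes v_q)\in[0,\log(2d)]
\]
be the mutual information between site and step. For a reversible schedule with axis laws $\alpha_t$, set
\begin{equation}\label{eq:h}
h(t)=\int_0^t(\alpha_\tau-u)\dd\tau,\qquad\kappa_t=u+a\,\frac{h(t)}t.
\end{equation}
By \eqref{eq:Q}, $Q_p(\pm e_i\mid r_t)=\kappa_t(i)/2$. Consequently,
\begin{equation}\label{eq:decomp}
\cC_p(\bq)=\int_0^1\MI(q_t)\dd t+\int_0^1D(\alpha_t\|\kappa_t)\dd t,\qquad\alpha_t-\kappa_t=h'(t)-a\,\frac{h(t)}t.
\end{equation}
Only the second integral depends on $p$.

\begin{lemma}[The symmetric rate function]\label{lem:sym}
Let $\xi\in\mathscr D$. Among reversible flows with $m_q=\xi$ on $\GG$, the function $D(q\|m_q\otimes\nu)$ has a unique minimiser $q^\xi$, and its minimum is $\cI_\sym(\xi)$. The time average of any reversible schedule of $\xi$ that minimises $\cC_\sym$ is $q^\xi$.
\end{lemma}

\begin{proof}
The function $D(q\|m_q\otimes\nu)=\log(2d)-\Ent(q)$ is convex and continuous. By Jensen's inequality, replacing a schedule by its time average does not increase $\cC_\sym$. An optimal schedule exists by Theorem~\ref{thm:ldp}, and its time average is therefore a minimiser. The constraint also fixes $m_q(\infty)$, so uniqueness follows from the strict convexity of relative entropy in its first argument.
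\end{proof}

\begin{example}[Edge, star and cube]\label{ex}
The measure $\frac12(\delta_0+\delta_{e_1})$ has only one reversible schedule. Formula \eqref{eq:rate} gives it the rate $-\log\big(\frac a2+\frac{1-a}{2d}\big)$, in agreement with \cite[Lemma~4.11]{F}.

The star $\mu_\star=\frac12\delta_0+\frac1{4d}\sum_{s\in\Sd}\delta_s$ is the site marginal of only one reversible flow, namely $q(0,s)=q(s,-s)=1/(4d)$. For $d\geq2$ it is isotropic but not locally isotropic.

The probability measure proportional to $\prod_i\sin^2(\pi x_i/(L+1))$ on $\{1,\dots,L\}^d$, $L\geq3$, is locally isotropic. This is the case $U=0$ of Lemma~\ref{lem:tilt}.
\end{example}

\subsection{Comparison with the simple random walk}\label{sec:sign}

The next identity recasts the integration by parts of \cite[Lemma~3.14]{F} in a form whose sign is visible.

\begin{lemma}[Gain due to memory]\label{lem:gain}
For $a\neq0$ and every reversible schedule,
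\[
\cC_\sym(\bq)-\cC_p(\bq)=\frac1a\Big(D(\kappa_1\|u)+(1-a)\int_0^1D(u\|\kappa_t)\dd t\Big).
\]
This quantity vanishes if $h\equiv0$. Otherwise it is non-zero and has the sign of $a$.
\end{lemma}

\begin{proof}
By \eqref{eq:decomp}, the left-hand side equals $\int_0^1\sum_i\alpha_t(i)\log(d\kappa_t(i))\dd t$. We have $(t\kappa_t)'=a\alpha_t+(1-a)u$ and $\sum_i\kappa_t'(i)=0$. Hence, for almost every $t$,
\[
\big(tD(\kappa_t\|u)\big)'=a\sum_i\alpha_t(i)\log\big(d\kappa_t(i)\big)-(1-a)D(u\|\kappa_t).
\]
Integrate over $[\varepsilon,1]$ and let $\varepsilon\to0$. All terms are bounded because $\kappa_t(i)\geq2p_*$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
If $d=1$, then $h\equiv0$ for every reversible schedule, so $\cC_p=\cC_\sym$. Let $d\geq2$. The constant schedule $q^\xi$ has $h\equiv0$ exactly when $\xi$ is isotropic. Applying Lemma~\ref{lem:gain} to it proves (2).

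For $a<0$, the lemma gives $\cC_p\geq\cC_\sym$, hence $\cI_p\geq\cI_\sym$. If $\xi$ is isotropic, the constant schedule gives equality. Conversely, suppose that equality holds, and let $\bq$ attain $\cI_p(\xi)$. Then $\cC_p(\bq)=\cC_\sym(\bq)=\cI_\sym(\xi)$. So $h\equiv0$ by Lemma~\ref{lem:gain}, and the time average of $\bq$ is $q^\xi$ by Lemma~\ref{lem:sym}. Thus $q^\xi$ has axis law $u$.
\end{proof}

\subsection{The critical parameter}\label{sec:crit}

From now on $d\geq2$. The value $a=1/2$ enters through the optimal constant in Hardy's inequality.

\begin{lemma}[A Hardy-type inequality]\label{lem:hardy}
Let $a\in(0,1)$. Every Lipschitz function $f$ on $[0,1]$, scalar or vector-valued, with $f(0)=0$ satisfies
\[
\int_0^1\Big|f'-a\frac ft\Big|^2\dd t+a|f(1)|^2\geq(1-2a)^2\int_0^1|f'|^2\dd t.
\]
The constant $(1-2a)^2$ is optimal, even among scalar $f\in C_c^\infty(0,1)$.
\end{lemma}

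\begin{proof}
After expanding the square and integrating by parts, the left-hand side becomes
\[
\int_0^1|f'|^2\dd t-a(1-a)\int_0^1\frac{|f|^2}{t^2}\dd t.
\]
Hardy's inequality \cite[Theorem~327]{HLP} states that $\int_0^1|f|^2t^{-2}\dd t\leq4\int_0^1|f'|^2\dd t$, and $1-4a(1-a)=(1-2a)^2$. For optimality, take $f(t)=\sqrt t\,\omega(k^{-1}\log t)$ with $0\neq\omega\in C_c^\infty(-\infty,0)$. Then $\int f^2t^{-2}=k\int\omega^2$ and $\int f'^2=\frac k4\int\omega^2+\frac1k\int\omega'^2$. Let $k\to\infty$.
\end{proof}

We measure the failure of local isotropy of $\xi\in\mathscr D$ by
\begin{equation}\label{eq:sigma}
\sigma(\xi)=\frac d2\max_{i\neq j}\sum_{x:\,m^\xi(x)>0}\frac{\big(c_i^\xi(x)-c_j^\xi(x)\big)^2}{m^\xi(x)}.
\end{equation}
It vanishes exactly when $\xi$ is locally isotropic.

\begin{proposition}[Gain in a window around $p_d$]\label{prop:window}
Let $\xi\in\mathscr D$ be isotropic and let $a\in(0,1)$. If $(1-2a)^2<\sigma(\xi)$, then $\cI_p(\xi)<\cI_\sym(\xi)$.
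\end{proposition}

\begin{proof}
Drop the superscripts $\xi$, and suppose that the axes $1$ and $2$ attain the maximum in \eqref{eq:sigma}. For $|\theta|<1$, obtain $q^\theta$ from $q$ by multiplying the mass of the steps $\pm e_1$ by $1+\theta$, and that of the steps $\pm e_2$ by $1-\theta$. By isotropy, $q^\theta$ is a reversible flow. Its axis law is $u+\theta(e_1-e_2)/d$, and its site marginal is $m^\theta=m+\theta(c_1-c_2)$. The conditional law of the site given the step does not depend on $\theta$. Therefore
\[
\MI(q^\theta)=\sum_{x,s}q^\theta(x,s)\log\frac{q(x,s)}{m(x)\nu(s)}-D(m^\theta\|m).
\]
The series converges absolutely, is affine in $\theta$, and equals $\cI_\sym(\xi)$ at $\theta=0$. Since $|c_1-c_2|\leq m$, we have $D(m^\theta\|m)=\theta^2\sigma(\xi)/d+O(|\theta|^3)$.

Take $f\in C_c^\infty(0,1)$ and, for small $\varepsilon>0$, set $q_t=q^{\varepsilon f'(t)}$. As $\int_0^1f'=0$, this is a reversible schedule of $\xi$, and the linear term of $\MI(q_t)$ integrates to zero. Here $h=\varepsilon f\,(e_1-e_2)/d$, and $D(\alpha_t\|\kappa_t)=\frac d2|\alpha_t-\kappa_t|^2+O(\varepsilon^3)$ uniformly in $t$. By \eqref{eq:decomp},
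\[
\cC_p(\bq)=\cI_\sym(\xi)+\frac{\varepsilon^2}d\Big(\int_0^1\Big(f'-a\frac ft\Big)^2\dd t-\sigma(\xi)\int_0^1f'^2\dd t\Big)+O(\varepsilon^3).
\]
By the optimality in Lemma~\ref{lem:hardy}, we can choose $f$ that makes the bracket negative.
\end{proof}

\begin{remark}
The star has $\sigma(\mu_\star)=1/2$. So $p\mapsto I_{d,p}(\mu_\star)$ is constant on $(0,1/(2d)]$ and strictly smaller when $|a-\frac12|<1/\sqrt8$; in particular, it is not analytic. The only constant reversible schedule of $\mu_\star$ has cost $\cI_\sym(\mu_\star)$. Time dependence therefore cannot be removed from \eqref{eq:rate}.
\end{remark}

\begin{proposition}[Locally isotropic measures ignore the memory]\label{prop:local}
If $\xi\in\mathscr D$ is locally isotropic, then $\cI_p(\xi)=\cI_\sym(\xi)$ for every $p\in(0,1)$.
\end{proposition}

\begin{proof}
The constant schedule $q^\xi$ gives $\cI_p(\xi)\leq\cI_\sym(\xi)$. For the converse we use a theorem of Csisz\'ar \cite[Theorem~2.2]{Cs}: if $q^*$ minimises $D(\cdot\|R)$ over a convex set of probability measures, then every $q$ in that set with $D(q\|R)<\infty$ satisfies $\sum q\log(q^*/R)\geq D(q^*\|R)$.

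Put $P^\xi(x,s)=q^\xi(x,s)/m^\xi(x)$ on $\Supp(m^\xi)$. Let $\bq$ be a reversible schedule of $\xi$, with time average $\bar q$. The theorem, applied with $R=m^\xi\otimes\nu$ to the reversible flows with site marginal $m^\xi$, gives $\sum\bar q\log(2dP^\xi)\geq\cI_\sym(\xi)$. In particular $\log(2dP^\xi)$, which is bounded above, is $\bar q$-summable. Hence
\[
\cC_\sym(\bq)=\int_0^1D(q_t\|m_tP^\xi)\dd t+\sum\bar q\log(2dP^\xi)\geq\int_0^1D(q_t\|m_tP^\xi)\dd t+\cI_\sym(\xi),
\]
where $(m_tP^\xi)(x,s)=m_t(x)P^\xi(x,s)$. By local isotropy, the axis of the step is uniform under $m_tP^\xi$, whatever $m_t$ is. Relative entropy does not increase under taking images, so $D(q_t\|m_tP^\xi)\geq D(\alpha_t\|u)$. Comparing with \eqref{eq:decomp} at $a=0$ gives $\int_0^1\MI(q_t)\dd t\geq\cI_\sym(\xi)$. By \eqref{eq:decomp} again, $\cC_p(\bq)\geq\cI_\sym(\xi)$ for every $p$.
\end{proof}

The last ingredient is proved in Section~\ref{sec:cube}.

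\begin{proposition}[Measures with no gain away from $p_d$]\label{prop:cube}
Let $a\in(0,1)\setminus\{1/2\}$. There is a finitely supported $\mu\in\cP(\ZZ^d)\cap\mathscr D$ that is not locally isotropic and satisfies $\cI_p(\mu)=\cI_\sym(\mu)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Proposition~\ref{prop:local} shows that (iii) implies (ii), and (ii) contains (i). Assume (i). Then $\xi$ is isotropic by Proposition~\ref{prop:sign}, and Proposition~\ref{prop:window} with $a=1/2$ forces $\sigma(\xi)=0$. This is (iii).

Let $p\neq p_d$. If $p\leq1/(2d)$, take $\mu=\mu_\star$ and use Proposition~\ref{prop:sign}. Otherwise take the measure of Proposition~\ref{prop:cube}. In both cases $\cI_p(\mu)=\cI_\sym(\mu)$ and $\mu$ is not locally isotropic. The equivalence just proved and Proposition~\ref{prop:sign} give $\cI_{p_d}(\mu)<\cI_\sym(\mu)$. By Corollary~\ref{cor:contr}, this is \eqref{eq:unique}.
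\end{proof}

\subsection{An application to pinning}

Let $V:\ZZ^d\to\RR$ have finite support. By Theorem~\ref{thm:ldp} and Varadhan's lemma \cite[Theorem~4.3.1]{DZ}, the free energy
\[
F_p(V)=\lim_{n\to\infty}\frac1n\log\EE_{d,p}\Big[e^{\sum_{k=1}^nV(S_k)}\Big]=\max_{\xi\in\cX}\big\{\langle V,\xi_0\rangle-\cI_p(\xi)\big\}
\]
exists.

\begin{corollary}[Critical memory strengthens pinning]
If $d\geq2$ and $F_\sym(V)>0$, then $F_{p_d}(V)>F_\sym(V)$.
\end{corollary}

\begin{proof}
Let $P$ be the transition operator of the simple random walk on $\ell^2(\ZZ^d)$, and let $B=e^{V/2}Pe^{V/2}$. For that walk, the expectation above equals $\langle e^{V/2}\delta_0,B^{n-1}e^{V/2}\mathbf 1_{[-n,n]^d}\rangle$. Hence $F_\sym(V)\leq\log\|B\|$, and $\|B\|>1$. The operator $B$ is self-adjoint with non-negative entries, and $B-P$ has finite rank. So $\|B\|$ is an eigenvalue, and by irreducibility it has a positive eigenvector. Multiplying that vector by $e^{V/2}$ gives a positive $\phi\in\ell^2$ with $e^VP\phi=\|B\|\phi$.

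Let $q$ be the reversible flow proportional to $\phi(x)\phi(x+s)$, with site marginal $\mu$. Then
\[
\log\frac{q(x,s)}{\mu(x)\nu(s)}=V(x)-\log\|B\|+\log\frac{\phi(x+s)}{\phi(x)}.
\]
The last term is $q$-summable because the others are, and its sum is zero by reversibility. Thus
\[
\log\|B\|=\langle V,\mu\rangle-D(q\|\mu\otimes\nu)\leq\langle V,\mu\rangle-\cI_\sym(\mu)\leq F_\sym(V)\leq\log\|B\|.
\]
So $q=q^\mu$, and $\mu$ attains $F_\sym(V)$. If $\mu$ were locally isotropic, then $\phi(x+e_1)+\phi(x-e_1)=\phi(x+e_2)+\phi(x-e_2)$ for all $x$. The Fourier transform of $\phi$ would vanish outside the null set $\{\cos\theta_1=\cos\theta_2\}$, which is impossible. Theorem~\ref{thm:crit} and Proposition~\ref{prop:sign} now give $\cI_{p_d}(\mu)<\cI_\sym(\mu)$.
\end{proof}

\section{The perturbed cube}\label{sec:cube}

We prove Proposition~\ref{prop:cube} by perturbing the locally isotropic cube of Example~\ref{ex}. Lemma~\ref{lem:hardy} controls $\int|h'|^2$ only up to the boundary term $a|h(1)|^2$. We choose a rapidly oscillating perturbation, for which the mutual information supplies this missing term.

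\subsection{Tilted chains on a cube}

Let $L\geq3$, $\Gamma=\{1,\dots,L\}^d$, $\vartheta=\pi/(L+1)$ and $\varphi(x)=\prod_i\sin(\vartheta x_i)$. The formula
\[
P_i(x,x\pm e_i)=\frac{\varphi(x\pm e_i)}{2\cos\vartheta\;\varphi(x)}
\]
defines Markov kernels on $\Gamma$, reversible for the probability measure $m^\circ\propto\varphi^2$. For a probability vector $\alpha$, let $P_\alpha=\sum_i\alpha_iP_i$, and define $v^\alpha\in\cP(\Sd)$ by $v^\alpha(\pm e_i)=\alpha_i/2$. For a kernel $P$, write $mP$ for the flow $m(x)P(x,x+s)$.

Suppose that all $\alpha_i$ are positive, so that $P_\alpha$ is irreducible. For $U:\Gamma\to\RR$, let $e^{\lambda(U,\alpha)}$ be the Perron eigenvalue of $e^UP_\alpha$, with positive eigenvector $\psi$, and define the Markov kernel
\[
P_\alpha^U(x,y)=e^{U(x)-\lambda(U,\alpha)}P_\alpha(x,y)\frac{\psi(y)}{\psi(x)}.
\]
Let $q$ be a reversible flow whose site marginal $m$ is carried by $\Gamma$. The increments of $\log\varphi$ and $\log\psi$ have zero sum under $q$. With $c_L=-\log\cos\vartheta$, this gives
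\begin{align}
D(q\|m\otimes v^\alpha)&=c_L+D(q\|mP_\alpha)\label{eq:id1}\\
&=c_L+\langle U,m\rangle-\lambda(U,\alpha)+D(q\|mP_\alpha^U).\label{eq:id2}
\end{align}
Identity \eqref{eq:id1} also holds for $\alpha=\alpha_q$ when some coordinates vanish. In particular, we always have $\MI(q)\geq c_L$.

\begin{lemma}[Optimal flow of a tilted chain]\label{lem:tilt}
Let $\mu$ be the stationary law of $P_u^U$. Then $\mu\in\mathscr D$, $q^\mu=\mu P_u^U$, and
\[
\cI_\sym(\mu)=c_L+\langle U,\mu\rangle-\lambda(U,u)=c_L+\max_{U'}\big\{\langle U',\mu\rangle-\lambda(U',u)\big\}.
\]
If $\mu$ is locally isotropic, then $\lambda(U,\alpha)$ does not depend on $\alpha$.
\end{lemma}

\begin{proof}
The flow $\mu P_u^U$ is proportional to $(\varphi\psi)(x)\,(\varphi\psi)(x+s)$ on the edges of $\Gamma$, so it is reversible. By \eqref{eq:id2} with $\alpha=u$, it minimises $D(q\|\mu\otimes\nu)$ among reversible flows with site marginal $\mu$, with the stated value. Applying \eqref{eq:id2} to it with $U'$ in place of $U$ gives the maximum formula.

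Under $P_u^U$, a step from $x$ uses axis $i$ with probability $P_i\psi(x)/(d\,P_u\psi(x))$. Local isotropy therefore means that $P_i\psi=P_u\psi$ for all $i$. In that case $\psi$ is a positive eigenvector of every $e^UP_\alpha$, with eigenvalue $e^{\lambda(U,u)}$.
\end{proof}

\subsection{Choice of the perturbation}

Fix $a\in(0,1)\setminus\{1/2\}$, and set
\[
\eta=\min\{(1-2a)^2,\,1-a\}>0,\qquad\Sigma=\Big\{\alpha\in\cP(\{1,\dots,d\}):\alpha_i\geq\frac{1-a}{2d}\text{ for all }i\Big\}.
\]
The functions $\varphi(x)^{-1}\prod_j\sin(k_j\vartheta x_j)$, $k\in\Gamma$, form an orthonormal basis of $L^2(m^\circ)$. The kernel $P_j$ acts on them with eigenvalues $\cos(k_j\vartheta)/\cos\vartheta$. Let $\chi_i$ be the basis function with $k_i=L-1$ and $k_j=L$ for $j\neq i$. These $d$ functions are orthogonal to the constants, and
\begin{equation}\label{eq:eig}
P_\alpha\chi_i=(-1+\gamma\alpha_i)\chi_i,\qquad\gamma=1-\frac{\cos2\vartheta}{\cos\vartheta}\in(0,1].
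\end{equation}
Note that $\gamma\to0$ as $L\to\infty$. For $\varepsilon>0$ and $\beta\in\RR^d$, put
\[
W_\beta=\sum_i(1+\beta_i)\chi_i,\qquad U_\beta=\varepsilon W_\beta,\qquad\zeta=\frac{\gamma\varepsilon^2}4.
\]
Let $\mu$ be the stationary law of $P_u^{U_0}$, and define
\[
R(\beta,\alpha)=\zeta^{-1}\Big(\lambda(U_\beta,\alpha)-\lambda(U_0,u)-\langle U_\beta-U_0,\mu\rangle\Big).
\]

\begin{lemma}[Second-order estimate]\label{lem:second}
There is $L$ such that the following holds for all sufficiently small $\varepsilon>0$. The measure $\mu$ is not locally isotropic, and for all $|\beta|\leq1$ and $\alpha\in\Sigma$,
\begin{equation}\label{eq:R}
R(\beta,\alpha)\leq2\beta\cdot(\alpha-u)+(1+\eta)|\beta|^2+\eta|\alpha-u|^2.
\end{equation}
\end{lemma}

\begin{proof}
The Perron eigenvalue is simple, so $\lambda(\varepsilon W_\beta,\alpha)$ is real-analytic in $(\varepsilon,\beta,\alpha)$, for $\alpha$ in the open simplex. Write $W=W_\beta$, $P=P_\alpha$, and $(\cdot,\cdot)$ for the scalar product of $L^2(m^\circ)$. Expand the equation $e^{\varepsilon W}P\psi=e^\lambda\psi$, with $(\psi,1)=1$ and $\psi=1+\varepsilon\psi_1+O(\varepsilon^2)$. Since $(W,1)=0$, the first order shows that $\lambda=O(\varepsilon^2)$ and $\psi_1=(1-P)^{-1}W$. The second order, averaged against $m^\circ$, shows that the coefficient of $\varepsilon^2$ in $\lambda$ is
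\[
\tfrac12(W,W)+(W,P\psi_1)=\tfrac12\big(W,(1+P)(1-P)^{-1}W\big)=\frac12\sum_i(1+\beta_i)^2\frac{\gamma\alpha_i}{2-\gamma\alpha_i},
\]
where we used \eqref{eq:eig}. Thus $T_{L,\varepsilon}(\beta,\alpha):=\zeta^{-1}\lambda(U_\beta,\alpha)$ extends analytically to $\varepsilon=0$, with
\[
T_{L,0}(\beta,\alpha)=\sum_i\frac{(1+\beta_i)^2\alpha_i}{1-\gamma\alpha_i/2}.
\]
On the compact convex set $\{|\beta|\leq1\}\times\Sigma$, we have $T_{L,\varepsilon}\to T_{L,0}$ in $C^2$ as $\varepsilon\to0$. As $L\to\infty$, the function $T_{L,0}$ converges in $C^2$ to $T(\beta,\alpha)=\sum_i(1+\beta_i)^2\alpha_i$. Choose $L$, and then $\varepsilon$ small, so that the Hessian of $T_{L,\varepsilon}-T$ has norm at most $2\eta$ on this set.

By the maximum formula in Lemma~\ref{lem:tilt}, the differential of $\beta\mapsto\lambda(U_\beta,u)$ at $0$ is $\beta\mapsto\langle U_\beta-U_0,\mu\rangle$. The function $U_0$ is invariant under permutations of the coordinates. So $\lambda(U_0,\cdot)$ is a symmetric function, and its derivative at $u$ along the simplex vanishes. Therefore $R$ is exactly the remainder in the first-order Taylor expansion of $T_{L,\varepsilon}$ at $(0,u)$. The corresponding remainder for $T$ is
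\[
2\beta\cdot(\alpha-u)+\sum_i\beta_i^2\alpha_i\leq2\beta\cdot(\alpha-u)+|\beta|^2.
\]
The two remainders differ by at most $\eta(|\beta|^2+|\alpha-u|^2)$, which proves \eqref{eq:R}.

Finally, $T_{L,0}(0,\cdot)$ is strictly convex, hence non-constant on $\Sigma$. The same is then true of the non-constancy of $\lambda(U_0,\cdot)$ for small $\varepsilon$. By Lemma~\ref{lem:tilt}, $\mu$ is not locally isotropic.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:cube}}

\begin{proof}
Fix $L$ as in Lemma~\ref{lem:second}. By Proposition~\ref{prop:sign}, it suffices to show that, for small $\varepsilon$, every reversible schedule $\bq$ of $\mu$ has $\cC_p(\bq)\geq\cI_\sym(\mu)$. Since $\mu(\Gamma)=1$, the marginal $m_t$ is carried by $\Gamma$ for almost every $t$. With the notation \eqref{eq:h}, take $\beta=-h(1)$. Then $|\beta|\leq1$, because $u+h(1)$ is a probability vector. We claim that, for almost every $t$,
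\begin{equation}\label{eq:point}
\begin{split}
\MI(q_t)+\tfrac12D(\alpha_t\|\kappa_t)\geq{}&\cI_\sym(\mu)+\langle U_\beta,m_t-\mu\rangle\\
&-\zeta\Big(2\beta\cdot h'(t)+(1+\eta)|\beta|^2+\eta|h'(t)|^2\Big).
\end{split}
\end{equation}
If $\alpha_t\in\Sigma$, then \eqref{eq:id2} with $\alpha=\alpha_t$, Lemma~\ref{lem:tilt} and the definition of $R$ give
\[
\MI(q_t)\geq c_L+\langle U_\beta,m_t\rangle-\lambda(U_\beta,\alpha_t)=\cI_\sym(\mu)+\langle U_\beta,m_t-\mu\rangle-\zeta R(\beta,\alpha_t),
\]
and \eqref{eq:point} follows from \eqref{eq:R}.

If $\alpha_t\notin\Sigma$, then $|\alpha_t-\kappa_t|\geq(1-a)/(2d)$, since every coordinate of $\kappa_t$ is at least $(1-a)/d$. Pinsker's inequality implies $D(\alpha_t\|\kappa_t)\geq\frac12|\alpha_t-\kappa_t|^2$. So the left-hand side of \eqref{eq:point} is at least $c_L+(1-a)^2/(16d^2)$. The right-hand side is $c_L+O(\varepsilon)$, uniformly in $t$ and $\bq$. Hence \eqref{eq:point} holds in this case too, once $\varepsilon$ is small enough.

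We may also assume that $\zeta\leq1/4$. The half of $D(\alpha_t\|\kappa_t)$ not used in \eqref{eq:point} is then at least $\zeta|h'-ah/t|^2$. Integrate \eqref{eq:point}, using $\int_0^1m_t\dd t=\mu$ and $\int_0^1h'\dd t=h(1)=-\beta$. With \eqref{eq:decomp}, we obtain
\[
\cC_p(\bq)-\cI_\sym(\mu)\geq\zeta\Big(\int_0^1\Big|h'-a\frac ht\Big|^2\dd t+(1-\eta)|h(1)|^2-\eta\int_0^1|h'|^2\dd t\Big).
\]
Since $1-\eta\geq a$ and $\eta\leq(1-2a)^2$, the right-hand side is non-negative by Lemma~\ref{lem:hardy}.
\end{proof}

\appendix
\section{List of notation}

\begin{center}
\begin{tabular}{lll}
\toprule
\textbf{Symbol}&\textbf{Description}&\textbf{Defined in}\\
\midrule
$a$, $Q_p$&Memory strength and step probabilities&\eqref{eq:Q}\\
$I_{d,p}$&Rate function of the weak LDP&\eqref{eq:Idp}\\
$\GG$, $\cM$, $\cX$&Copies of $\ZZ^d$, measures on them, compact quotient&around \eqref{eq:test}\\
$\bq$, $\cC_p$, $\cI_p$&Schedule, cost, rate function of the full LDP&\eqref{eq:cost}, \eqref{eq:rate}\\
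$\Ent$, $\cW_p$&Entropy and weight&Section~\ref{sec:prelim}\\
$\alpha_t$, $\kappa_t$, $h$&Axis laws of the flow and the walk, cumulative bias&\eqref{eq:h}\\
$q^\xi$&Optimal flow for the simple random walk&Lemma~\ref{lem:sym}\\
$\sigma(\xi)$&Local anisotropy&\eqref{eq:sigma}\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
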